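# A short proof of Hartwig's dimension theorem for Hopf ambiskew polynomial rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartwig determined the dimensions of the simple highest weight modules over a Hopf ambiskew polynomial ring. We show that these dimensions are read off from one homomorphism defined on the group of weights. This replaces the coset calculations and the induction of the original proof by a direct summation. It also corrects the stated finiteness criterion at roots of unity. Hartwig's complete reducibility and Clebsch–Gordan theorems follow quickly, without a Casimir operator. We also prove his criterion for the existence of the Hopf structure without checking any relations for the antipode.

## 1. Setting and results

Let $\mathbb K$ be an algebraically closed field of characteristic zero, and let $R$ be a finitely generated commutative Hopf algebra over $\mathbb K$. Fix an algebra automorphism $\sigma$ of $R$, an element $h\in R$ and a scalar $\xi\in\mathbb K^\times$. The *ambiskew polynomial ring* $A$ is generated by $R$ and $X_+,X_-$, subject to

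$$
X_\pm a=\sigma^{\pm1}(a)X_\pm\quad(a\in R),\qquad X_+X_-=h+\xi X_-X_+ .\tag{1}
$$

As an iterated Ore extension, $A$ is free as a left and as a right $R$-module on the monomials $X_-^iX_+^j$ (see [BM, §2.1]). Apart from textbook facts, this is the only result we use without proof.

Let $r_\pm,l_\pm\in R$, and put $r=r_+r_-$ and $l=l_+l_-$. Until Section 4 we assume:

- **(H1)** $\Delta\sigma=(\sigma\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\sigma)\Delta$ on $R$;
- **(H2)** $r_\pm$ and $l_\pm$ are grouplike;
- **(H3)** $\Delta(h)=h\otimes r+l\otimes h$;
- **(H4)** $\sigma(l_\pm)\otimes\sigma(r_\mp)=\xi\, l_\pm\otimes r_\mp$.

These are the conditions for $A$ to be a Hopf algebra extending $R$ with $\Delta(X_\pm)=X_\pm\otimes r_\pm+l_\pm\otimes X_\pm$. We prove this independently in Section 4.

Let $G$ be the group of algebra homomorphisms $R\to\mathbb K$ under convolution. Taking kernels identifies it with Hartwig's group of maximal ideals. As in [H], we write $G$ additively, although it need not be abelian, and we write $a(\mu)$ for $\mu(a)$. Put

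$$
\alpha=\varepsilon\circ\sigma^{-1}\in G,\qquad q=\xi\, r(\alpha).
$$

In [H] these are $\underline 1$ and $\xi r_1$. Until Section 4 we also make the standing assumptions of [H, §6.2.2]:

$$
\alpha\text{ has infinite order},\qquad h(\alpha)\ne0 .
$$

Let $N$ be the multiplicative order of $q$ (possibly infinite) if $q^2\neq1$, and let $N=\infty$ if $q^2=1$. Thus $N\ge3$. Define

$$
G_0=\{\mu: h(\mu)=0\},\qquad G_{1/2}=\{\mu: h(\mu-\alpha)+\xi h(\mu)=0\},
$$

$$
P=(G_0+\mathbb Z\alpha)\cup(G_{1/2}+\mathbb Z\alpha).
$$

For an $A$-module $V$, put $V_\mu=\{v: av=a(\mu)v\text{ for all }a\in R\}$. We call $V$ a *weight module* if $V=\bigoplus_\mu V_\mu$. The Verma module $M(\mu)=A/(AX_++A\ker\mu)$ has a unique simple quotient $L(\mu)$, as we recall below. Write $d(\mu)=\dim L(\mu)$.

**Theorem 1** ([H, Theorem 6.17], corrected).

**(a)** *Suppose $N=\infty$. Then $d(\mu)<\infty$ if and only if $\mu\in(G_0+\mathbb Z_{\ge0}\alpha)\cup(G_{1/2}+\mathbb Z_{\ge0}\alpha)$. For $j\ge0$,*

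$$
d(\mu+j\alpha)=\begin{cases}2j+1,&\mu\in G_0,\\ 2j+2,&\mu\in G_{1/2}.\end{cases}
$$

**(b)** *Suppose $N<\infty$, and let $[n]\in\{1,\dots,N\}$ be the residue of $n$ modulo $N$. For $j\in\mathbb Z$,*

$$
d(\mu+j\alpha)=\begin{cases}[2j+1],&\mu\in G_0,\\ [2j+2],&\mu\in G_{1/2},\end{cases}
$$

*and $d(\mu)=N$ for $\mu\notin P$. If $N$ is even, $d$ is invariant under translation by $(N/2)\alpha$. If $N$ is odd, $d$ is invariant under translation by $N\alpha$, and $G_0+\mathbb Z\alpha=G_{1/2}+\mathbb Z\alpha$.*

Writing out the residues over one period gives the piecewise formulas of [H]. So Theorem 1 contains every assertion of [H, Theorem 6.17] except the claim that, for finite $N$, $d(\mu)<\infty$ implies $\mu\in P$. That claim is false, as the example at the end of Section 2 shows. It is a slip in the statement: Hartwig's Main Lemma 6.16 correctly gives $d(\mu)\le N$ for all $\mu$. All references to [H] are to the arXiv version.

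### Previous work

Jordan [J] classified the finite-dimensional simple modules. The criterion (5) below is essentially his; see also [KT].

Theorem 1 is the result that Hartwig names as his main one, and his is the only proof I know in this generality. It passes through ten preliminary statements (6.3–6.5, 6.9, 6.10 and 6.12–6.16). These compute the intersections of $G_0$ and $G_{1/2}$ with multiples of $\alpha$, show that $G_{1/2}$ is a coset when nonempty, and establish separate odd and even summation formulas. An induction with several cases then shows that the sums do not vanish too early.

Brown and Macauley [BM] and Bichon and García Iglesias [BG] generalized Hartwig's criterion for the Hopf structure. Identity (6) below appears, in another normalization, in [BM, Proposition 3.1], where it is used to catalogue the algebras.

The geometric sum in Lemma 2 is the familiar one for $U_q(\mathfrak{sl}_2)$. It also occurs in the work of Hatipoğlu and Lomp [HL]. They classify simple modules when $R$ is a group algebra and the automorphisms have finite order, a case excluded here.

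### What is new

The contribution is the proof. Lemma 2 turns the vanishing condition for the Verma module into an equation in an abelian group. The set $G_0$ becomes the kernel of a homomorphism, $G_{1/2}$ becomes one of its fibres, and $N$ becomes the order of one element, including when $q=\pm1$. All cases of Theorem 1 then follow from the single formula (8).

Sections 3 and 4 reprove the other three theorems announced in the abstract of [H]. They use two classical ideas: duality for highest weight modules, and Takeuchi's geometric series for the antipode.

## 2. Proof of Theorem 1

### The hypotheses as identities on $G$

Condition (H1) also holds with $\sigma^{-1}$ in place of $\sigma$. Applying $\mu\otimes\varepsilon$ and $\varepsilon\otimes\mu$ to it gives

$$
\mu+\alpha=\mu\circ\sigma^{-1}=\alpha+\mu .\tag{2}
$$

So $\alpha$ is central, and $X_\pm V_\mu\subseteq V_{\mu\pm\alpha}$ in every module. By (H2), $r$ and $l$ are homomorphisms $G\to\mathbb K^\times$. Applying $\alpha\otimes\alpha$ to (H4) gives $1=\xi\, l_\pm(\alpha)r_\mp(\alpha)$, and hence $\xi^2r(\alpha)l(\alpha)=1$. Together with (H3), this yields

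$$
\xi r(\alpha)=q,\qquad \xi l(\alpha)=q^{-1},\qquad h(\mu+\nu)=h(\mu)r(\nu)+l(\mu)h(\nu).\tag{3}
$$

### Verma modules

Let $v_0$ be the image of $1$ in $M(\mu)$. The vectors $v_n=X_-^nv_0$, $n\ge0$, form a basis, and $v_n$ has weight $\mu-n\alpha$. Iterating $X_+v_{n+1}=hv_n+\xi X_-X_+v_n$ gives, for $n\geq1$,

$$
X_+v_n=\xi^{n-1}b_n(\mu)\,v_{n-1},\qquad b_n(\mu)=\sum_{k=0}^{n-1}\xi^{-k}h(\mu-k\alpha).\tag{4}
$$

The weights of the $v_n$ are distinct, so a submodule is spanned by the $v_n$ that it contains. The nonzero proper submodules are therefore exactly the spaces $\operatorname{span}\{v_k:k\ge n\}$ with $n\ge1$ and $b_n(\mu)=0$. Thus $M(\mu)$ has a unique simple quotient, and

$$
d(\mu)=\min\{n\ge1: b_n(\mu)=0\},\qquad\text{where }\min\emptyset=\infty.\tag{5}
$$

### The homomorphism

**Lemma 2.** *There are an abelian group $\Gamma$, written additively, an element $\omega\in\Gamma$ of order $N$, and a homomorphism $\lambda:G\to\Gamma$ with $\lambda(\alpha)=2\omega$, such that for all $\mu\in G$ and $n\ge1$,*

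$$
b_n(\mu)=0\iff n\omega=0\ \text{ or }\ \lambda(\mu)=(n-1)\omega .
$$

*Proof.* Expand both sides of $h(\mu+\alpha)=h(\alpha+\mu)$ by (3). This gives

$$
(q-q^{-1})\,h(\mu)=\xi h(\alpha)\,\bigl(r(\mu)-l(\mu)\bigr).\tag{6}
$$

*Suppose $q^2\ne1$.* By (6), $h=c(r-l)$ on $G$ for a constant $c\ne0$. Hence

$$
b_n(\mu)=c\sum_{k=0}^{n-1}\bigl(q^{-k}r(\mu)-q^kl(\mu)\bigr)
=c\,\frac{q^n-1}{q-1}\,\bigl(q^{1-n}r(\mu)-l(\mu)\bigr).
$$

This vanishes exactly when $q^n=1$ or $r(\mu)/l(\mu)=q^{n-1}$. Also $r(\alpha)/l(\alpha)=q^2$. So take $\Gamma=\mathbb K^\times$, $\omega=q$ and $\lambda=r/l$, with $n\omega$ meaning $q^n$.

*Suppose $q^2=1$.* By (6), $r=l$ on $G$, so $h/l$ is additive by (3). Since $h(\alpha)\neq0$, we can write $h/l=cf$, where $c\ne0$ and $f:G\to\mathbb K$ is additive with $f(\alpha)=2$. Then

$$
\frac{b_n(\mu)}{c\,l(\mu)}=\sum_{k=0}^{n-1}q^k\bigl(f(\mu)-2k\bigr)=
\begin{cases}
n\,(f(\mu)-n+1),&q=1,\\
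f(\mu)-n+1,&q=-1,\ n\text{ odd},\\
n,&q=-1,\ n\text{ even}.
\end{cases}
$$

For $q=-1$ we used that the terms $k=2i$ and $k=2i+1$ add up to $2$.

If $q=1$, take $\Gamma=\mathbb K$, $\omega=1$ and $\lambda=f$. If $q=-1$, take $\Gamma=\mathbb K\times\mathbb Z/2$, $\omega=(1,\bar1)$ and $\lambda=(f,\bar0)$; the second coordinate of $\lambda(\mu)=(n-1)\omega$ then says that $n$ is odd. In both cases $\omega$ has infinite order. ∎

### Conclusion

By definition, $G_0$ and $G_{1/2}$ are the zero sets of $b_1$ and $b_2$. Since $N\ge3$, Lemma 2 identifies them with $\lambda^{-1}(0)$ and $\lambda^{-1}(\omega)$. Hence, for every $j\in\mathbb Z$,

$$
G_0+j\alpha=\lambda^{-1}(2j\omega),\qquad G_{1/2}+j\alpha=\lambda^{-1}\bigl((2j+1)\omega\bigr).\tag{7}
$$

In particular, $P=\lambda^{-1}(\mathbb Z\omega)$. Since $\omega$ has order $N$, Lemma 2 and (5) give

$$
d(\mu)=\begin{cases}
n,&\text{if }\lambda(\mu)=(n-1)\omega\text{ for an integer }n\text{ with }1\le n\le N,\\
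N,&\text{if there is no such }n.
\end{cases}\tag{8}
$$

Substituting (7) into (8) proves (a) and the dimension formulas in (b).

For finite $N$, the translation invariance holds because $\lambda$ kills $N\alpha$, and kills $(N/2)\alpha$ when $N$ is even. If $N$ is odd, then $2\mathbb Z\omega=\omega+2\mathbb Z\omega$, so (7) gives $G_0+\mathbb Z\alpha=G_{1/2}+\mathbb Z\alpha$. This proves Theorem 1. ∎

**Example (the correction is needed).** Let $\zeta$ be a root of unity of order at least $3$. Take $R=\mathbb K[z^{\pm1},t]$ with $z$ grouplike and $t$ primitive, and put

$$
\sigma(z)=\zeta^{-1}z,\qquad\sigma(t)=t-1,\qquad \xi=1,\qquad h=z-z^{-1},
$$

$$
r_+=z,\qquad l_-=z^{-1},\qquad r_-=l_+=1 .
$$

Conditions (H1)–(H4) hold. We have $t(\alpha)=1$ and $h(\alpha)=\zeta-\zeta^{-1}\neq0$, so both standing assumptions hold. Here $q=\zeta$ and $\lambda(\mu)=z(\mu)^2$. If $z(\mu)=2$, then $\lambda(\mu)=4$ is not a power of $\zeta$. So $\mu\notin P$, yet $d(\mu)=N<\infty$.

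## 3. Complete reducibility and the Clebsch–Gordan formula

Hartwig proves the Clebsch–Gordan formula by solving for the highest weight vectors in a tensor product. He proves complete reducibility with a Casimir operator for weights in $G_0+\mathbb Z\alpha$, and reaches the other weights by tensoring twice with two-dimensional modules. The standard duality argument from category $\mathcal O$ avoids all three steps. For this duality, see [Hu, Chapter 3] and, in the ambiskew setting, [KT].

**Theorem 3** ([H, Theorems 7.2, 8.2 and 8.3]). *Suppose $N=\infty$.*

**(a)** *Every finite-dimensional weight module is semisimple, and is determined up to isomorphism by the dimensions of its weight spaces.*

**(b)** *If $m=d(\mu)$ and $n=d(\nu)$ are finite, then*

$$
L(\mu)\otimes L(\nu)\cong\bigoplus_{k=0}^{\min(m,n)-1}L(\mu+\nu-k\alpha).
$$

*Proof.* (a) By Lemma 2, $b_n(\mu)$ vanishes for at most one $n\geq1$, so $M(\mu)$ has at most one nonzero proper submodule. Hence every nonzero finite-dimensional quotient of $M(\mu)$ is $L(\mu)$.

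By (1), $A$ has an anti-automorphism $\tau$ that fixes $R$ pointwise and exchanges $X_+$ and $X_-$. Let $V\ne0$ be a finite-dimensional weight module. The rule $(a\phi)(v)=\phi(\tau(a)v)$ makes $V^*$ a weight module with $(V^*)_\mu=(V_\mu)^*$.

Since $\alpha$ has infinite order, $V$ has a weight $\mu$ with $V_{\mu+\alpha}=0$. Take any such $\mu$, and choose $v\in V_\mu$ and $\phi\in(V^*)_\mu$ with $\phi(v)=1$. Both vectors are killed by $X_+$, so $Av\cong L(\mu)\cong A\phi$.

The annihilator $W\subseteq V$ of $A\phi$ is a submodule of codimension $d(\mu)$ that does not contain $v$. As $Av$ is simple, $Av\cap W=0$. Therefore

$$
V=Av\oplus W\cong L(\mu)\oplus W .
$$

The choice of $\mu$ depended only on the set of weights of $V$, so both assertions follow by induction on $\dim V$.

(b) Put $s=\min(m,n)$. For $0\le k<s$ we have $\lambda(\mu+\nu-k\alpha)=(m+n-2-2k)\omega$. By (8), the $k$-th summand has dimension $m+n-1-2k$. Its weights are $\mu+\nu-p\alpha$ for $k\le p\le m+n-2-k$, each occurring once.

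Since $\alpha$ is central, the tensor product has a basis of vectors of weights $\mu+\nu-(i+j)\alpha$, where $0\le i<m$ and $0\le j<n$. By (a), it remains to check that

$$
\sum_{i=0}^{m-1}\sum_{j=0}^{n-1}x^{i+j}=\sum_{k=0}^{s-1}\ \sum_{p=k}^{m+n-2-k}x^p .
$$

After multiplication by $1-x$, both sides equal $(1-x^{\max(m,n)})(1+x+\dots+x^{s-1})$. ∎

## 4. Existence of the Hopf structure

We now drop (H1)–(H4) and the assumptions on $\alpha$.

The coproduct calculation below is the one in [H], [BM] and [BG]. The saving is in the antipode. Hartwig checks it against each relation, and the sufficiency calculations are omitted in [BM] as "routine (but fairly long)". We obtain it from the geometric series argument of Takeuchi [T], which we give in full.

**Theorem 4** ([H, Theorem 3.1]). *Let $r_\pm,l_\pm,s_\pm\in R$. The formulas*

$$
\Delta(X_\pm)=X_\pm\otimes r_\pm+l_\pm\otimes X_\pm,\qquad\varepsilon(X_\pm)=0,\qquad S(X_\pm)=s_\pm X_\pm
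$$

*extend the Hopf structure of $R$ to $A$ if and only if* (H1)–(H4) *hold and*

$$
s_\pm=-\bigl(l_\pm\,\sigma^{\pm1}(r_\pm)\bigr)^{-1}.\tag{9}
$$

*The remaining conditions in Hartwig's list then hold automatically: $\varepsilon(h)=0$, $S(h)=-(lr)^{-1}h$, and $S\sigma=\sigma^{-1}S$ on $R$.*

*Proof.* **The bialgebra.** We compare coefficients in the monomial bases of the tensor powers of $A$. Coassociativity on $X_\pm$ reads

$$
X_\pm\otimes(\Delta r_\pm-r_\pm\otimes r_\pm)=(\Delta l_\pm-l_\pm\otimes l_\pm)\otimes X_\pm,
$$

and the counit axiom reads $\varepsilon(r_\pm)=\varepsilon(l_\pm)=1$. Together they are equivalent to (H2), which we now assume. In particular, $r_\pm$ and $l_\pm$ are units.

Put $D_\pm=X_\pm\otimes r_\pm+l_\pm\otimes X_\pm$. For $a\in R$,

$$
D_\pm\Delta(a)=\bigl((\sigma^{\pm1}\otimes\mathrm{id})\Delta a\bigr)(X_\pm\otimes r_\pm)+\bigl((\mathrm{id}\otimes\sigma^{\pm1})\Delta a\bigr)(l_\pm\otimes X_\pm).
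$$

This equals $\Delta(\sigma^{\pm1}a)D_\pm$ for all $a$ exactly when (H1) holds. Next,

$$
\begin{aligned}
D_+D_--\xi D_-D_+={}&h\otimes r+l\otimes h\\
&+\bigl(\sigma(l_-)\otimes r_+-\xi\, l_-\otimes\sigma^{-1}(r_+)\bigr)(X_+\otimes X_-)\\
&+\bigl(l_+\otimes\sigma(r_-)-\xi\,\sigma^{-1}(l_+)\otimes r_-\bigr)(X_-\otimes X_+).
\end{aligned}
$$

This equals $\Delta(h)$ exactly when (H3) and (H4) hold. Finally, $\varepsilon$ respects (1) exactly when $\varepsilon(h)=0$, and this follows by applying $\varepsilon\otimes\varepsilon$ to (H3). So $\Delta$ and $\varepsilon$ make $A$ a bialgebra if and only if (H1)–(H4) hold.

**The antipode.** Assume (H1)–(H4). We work in the convolution algebra $\operatorname{End}_{\mathbb K}(A)$, whose unit is $e(x)=\varepsilon(x)1$.

Let $u$ be a linear map that vanishes on $R$, and let $w$ be an element of $R$ times a word of length $p$ in $X_\pm$. Expand the iterated coproduct of $w$ in $A^{\otimes n}$. Each term distributes the $p$ letters among the $n$ factors. If $n>p$, some factor of each term lies in $R$, so $u^{*n}(w)=0$. Hence $\sum_{n\ge0}u^{*n}$ is a finite sum on each element of $A$, and it is inverse to $e-u$. Thus every linear map that agrees with $e$ on $R$ is convolution invertible.

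Extend the antipode of $R$ to any linear map $T:A\to A$. Both $T*\mathrm{id}$ and $\mathrm{id}*T$ agree with $e$ on $R$, so both are invertible. Hence $\mathrm{id}$ has a convolution inverse $S$, and $A$ is a Hopf algebra. By uniqueness of inverses in $\operatorname{Hom}_{\mathbb K}(R,A)$, the map $S$ extends the antipode of $R$. Like every antipode, it is an algebra anti-homomorphism [S, Proposition 4.0.1].

The antipode axiom gives $S(X_\pm)r_\pm+l_\pm^{-1}X_\pm=0$. So $S(X_\pm)=s_\pm X_\pm$ holds exactly when (9) does. In the same way, (H3) gives $S(h)r+l^{-1}h=0$. Lastly, applying $S$ to $X_+a=\sigma(a)X_+$ gives $S(a)s_+X_+=s_+\,(\sigma S\sigma)(a)\,X_+$. Hence $S=\sigma S\sigma$ on $R$. ∎
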